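\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\ol}{\overline}
\def \CC{\mathbb{C}}
\def \RR{\mathbb{R}}
\def \DD{\mathbb{D}}
\def \p{\partial}
\def \e{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Non-algebraic quadrature domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eremenko and Lundberg found quadrature domains in $\RR^4$ whose boundaries are described by elliptic integrals and lie on no algebraic hypersurface.
We give a short proof of their theorem that uses neither monodromy nor the Schwarz potential.
The main point is that a polynomial vanishing on the profile curve would still vanish on it after the shear $(x,y)\mapsto(x-2iy,y)$, and so would have to be zero.
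\end{abstract}

\section{Introduction}

By a \emph{quadrature domain} we mean a bounded domain $\Omega\subset\RR^n$ over which the integral of every integrable harmonic function $u$ is given by one fixed linear combination of finitely many values of $u$ and its derivatives at points of $\Omega$.
Balls are quadrature domains, by the mean value property.
This note is about the formula with one more term,
\begin{equation}\label{eq:QF}
 \int_\Omega u\,dV=a_0\,u({\bf 0})+a_1\frac{\p u}{\p x_1}({\bf 0}).
\end{equation}

Call a domain \emph{algebraic} if some nonzero polynomial vanishes on its boundary.
D.~Aharonov and H.~S.~Shapiro \cite{AS76} proved that planar quadrature domains are algebraic, and Shapiro asked whether this persists in higher dimensions (see \cite{EL13} for the history).
The four-dimensional examples of L.~Karp \cite{Karp92} are algebraic, but E.~Lundberg \cite{Lund11} predicted a negative answer.

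\begin{conj}[E. Lundberg, 2011]\label{conj}
For each $n\ge3$, some quadrature domain in $\RR^n$ fails to be algebraic.
\end{conj}

A.~Eremenko and E.~Lundberg \cite{EL13} settled the case $n=4$, and theirs is the only earlier proof we know.
They rotate the image of the unit disk $\DD$ under an explicit conformal map $f$, and they obtain (\ref{eq:QF}) from the Khavinson--Shapiro theorem on the Schwarz potential.
They then find the jump of $f$ across a cut, continue $f$ along a sequence of loops to produce infinitely many branches, and finally pass from the transcendence of $f$ to that of the boundary.

We prove their theorem in full (Theorem \ref{thm:main} below).
The domains, and the construction of $f$ by splitting a Laurent series, are theirs.
What is new is the proof that the boundary is not algebraic.
It takes a few lines of polynomial algebra, does not involve $f$, and rests only on the symmetry of the profile and on the fact that a certain pole has odd order.
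We also obtain (\ref{eq:QF}) directly from Stokes' formula, with explicit coefficients.
No result from the theory of quadrature domains is used in the proof.

Section \ref{sec:rev} derives the quadrature formula for a domain of revolution, and Section \ref{sec:QD} proves the theorem.

\section{Domains of revolution in $\RR^4$}\label{sec:rev}

Write $\zeta=x+iy$.
Let $D\subset\CC$ be the interior of a smooth Jordan curve $\gamma$ that is symmetric about the real axis, and assume that
\begin{equation}\label{eq:star}
 r\ol D\subset D\qquad\text{for } 0\le r<1 .
\end{equation}
Rotation of $D$ produces the bounded domain
$$\Omega=\{(x_1,{\bf x}')\in\RR\times\RR^3:\ x_1+i|{\bf x}'|\in D\}.$$

The next lemma is a version of a criterion from \cite{Karp92,EL13}, where the function $G$ appears as $-\frac14(\zeta-S(\zeta))^2$, with $S$ the Schwarz function of $\gamma$.
Our proof imitates the classical planar residue calculation \cite{Davis}.
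It uses the fact, exploited in \cite{Khav91,Karp92}, that multiplication by $y$ turns an axially symmetric harmonic function in $\RR^4$ into a harmonic function in the plane.

\begin{lem}\label{lem:QF}
Suppose that $y^2=G(\zeta)$ on $\gamma$, where $G$ is analytic near $\ol D$ except at $0$, and
$$G(\zeta)=b_3\zeta^{-3}+b_2\zeta^{-2}+O(\zeta^{-1})\quad\text{as }\zeta\to0,\qquad b_2,b_3\in\RR .$$
Then (\ref{eq:QF}) holds for all integrable harmonic functions in $\Omega$, with $a_0=-2\pi^2b_2$ and $a_1=-\pi^2b_3$.
\end{lem}

\begin{proof}
By (\ref{eq:star}), $\int_\Omega u(r{\bf x})\,dV=r^{-4}\int_{r\Omega}u\,dV\to\int_\Omega u\,dV$ as $r\uparrow1$.
So we may assume that $u$ is real and harmonic in $R\Omega\supset\ol\Omega$ for some $R>1$.
Averaging $u$ over the rotations of ${\bf x}'$ changes neither side of (\ref{eq:QF}), so we may also assume that $u$ is axially symmetric.

Put $U(x,y)=u(x,y,0,0)$.
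Laplace's equation for $u$ reads $U_{xx}+U_{yy}+2U_y/y=0$, that is, $\Delta(yU)=0$.
Hence $yU=\im F$, where $F$ is analytic in the simply connected domain $RD$ and $F(0)=0$.
Differentiating in $y$ gives $\re F'(x)=u(x,0,0,0)$ for real $x$.

A sphere of radius $|y|$ in $\RR^3$ has area $4\pi y^2$ and corresponds to two points of $D$.
Also $d(y^2F\,d\zeta)=-2yF\,dx\wedge dy$.
Therefore
$$\int_\Omega u\,dV=2\pi\int_D y^2U\,dA=2\pi\im\int_D yF\,dA=-\pi\im\int_\gamma y^2F\,d\zeta .$$
Replace $y^2$ by $G$ in the last integral and take the residue at $0$.
The result is
$$-2\pi^2\re\left(b_2F'(0)+\tfrac12b_3F''(0)\right)=-2\pi^2b_2\,u({\bf 0})-\pi^2b_3\frac{\p u}{\p x_1}({\bf 0}),$$
as required.
\end{proof}

{\bf Example:} On the unit circle, $y^2=-\frac14(\zeta-1/\zeta)^2$.
Here $b_2=-\frac14$ and $b_3=0$, and the lemma gives the mean value property of the unit ball, whose volume is $\pi^2/2$.

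\section{A family of non-algebraic quadrature domains}\label{sec:QD}

Dilating $\Omega$ by $\lambda>0$ multiplies $a_0$ by $\lambda^4$ and $a_1$ by $\lambda^5$.
The size of $a_1$ relative to $a_0$ is thus measured by $a_1/a_0^{5/4}$.

\begin{thm}[Eremenko, Lundberg]\label{thm:main}
There is $\delta>0$ such that, whenever $a_0>0$ and $0<a_1<\delta a_0^{5/4}$, some non-algebraic domain in $\RR^4$ is a quadrature domain with the formula (\ref{eq:QF}).
Its boundary is given explicitly by elliptic integrals of the third kind: up to a dilation, it is generated by rotating the image of the unit circle under the map (\ref{eq:Pi}) below.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The argument rests on two claims, which are proved afterwards.

\medskip
\noindent{\bf Claim 1:} For all small $\e\ge0$ there is a univalent function $f(z)=\sum_{k\ge1}c_kz^k$ in $|z|<2$ such that $D=f(\DD)$ satisfies (\ref{eq:star}) and
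\begin{equation}\label{eq:height}
 \im f(e^{it})=\sin t\,\sqrt{1+\e\cos t}.
\end{equation}
The coefficients $c_k$ are real and continuous in $\e$, and $c_1>0$.

\medskip
\noindent{\bf Claim 2:} Let $D$ be the interior of a Jordan curve $\gamma$ symmetric about the real axis.
Suppose that $y^2=G(\zeta)$ on $\gamma$, where $G$ is meromorphic in a connected neighborhood of $\ol D$ and is not the square of a meromorphic function there.
Then no nonzero $P\in\CC[x,y]$ vanishes on $\gamma$.

\medskip
Take $f$ and $D$ from Claim 1, and let $\gamma$ and $\Omega$ be as in Section \ref{sec:rev}.
Set
$$q(s)=(1-s^2)(1+\e s),\qquad \sigma=\frac12\left(z+\frac1z\right),$$
and define $G$ by $G(f(z))=q(\sigma)$ for $0<|z|<2$.
By (\ref{eq:height}), $y^2=G(\zeta)$ on $\gamma$.
As $\zeta=f(z)\to0$, we have
$$q(\sigma)=-\frac{\e}{8z^3}-\frac1{4z^2}+O\left(\frac1z\right),\qquad \frac1z=\frac{c_1}{\zeta}+\frac{c_2}{c_1}+O(\zeta).$$
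So Lemma \ref{lem:QF} applies with $b_3=-\frac18\e c_1^3$ and $b_2=-\frac14c_1^2-\frac38\e c_1c_2$, and $\Omega$ satisfies (\ref{eq:QF}) with
$$a_0=\frac{\pi^2}{4}\left(2c_1^2+3\e c_1c_2\right),\qquad a_1=\frac{\pi^2}{8}\,\e c_1^3 .$$
Here $a_0$ is positive, being the volume of $\Omega$.
The ratio $a_1/a_0^{5/4}$ is continuous in $\e$, vanishes at $\e=0$, and is positive for $\e>0$.
It therefore takes every value in some interval $(0,\delta)$, and dilations yield all the pairs $(a_0,a_1)$ in the theorem.

For $\e>0$ the function $G$ has a pole of order $3$, so it is not a square.
Suppose that a polynomial $Q$ vanishes on $\p\Omega$.
For each unit vector $\omega\in\RR^3$, the polynomial $Q(x,y\omega)$ vanishes on $\gamma$, and hence identically by Claim 2.
Thus $Q=0$, and $\Omega$ is not algebraic.

The formula (\ref{eq:Pi}) for $f$ is derived at the end of this section.
\end{proof}

\begin{proof}[Proof of Claim 1]
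For $0\le\e\le\frac12$, the function
$$h(z)=\left(z-\frac1z\right)\sqrt{1+\frac\e2\left(z+\frac1z\right)}$$
(principal root) is analytic near the annulus $\frac13\le|z|\le3$.
It is real for real $z$, and $h(1/z)=-h(z)$.
So its Laurent series has the form $\sum_{k\ge1}c_k(z^k-z^{-k})$, with $c_k$ real and continuous in $\e$.
Put $f(z)=\sum_{k\ge1}c_kz^k$.
On the unit circle $h=2i\im f$, which is (\ref{eq:height}).

Since $h(z)=z-1/z+O(\e)$ on $|z|=3$, Cauchy's estimates give $f(z)=z+O(\e)$ and $f'(z)=1+O(\e)$ uniformly in $|z|\le2$.
For small $\e$ we therefore have $\re f'>0$ in this disk, so $f$ is univalent there and $c_1>0$.
We also have $\frac{d}{dt}\arg f(e^{it})=\re(zf'/f)>0$ at $z=e^{it}$.
Hence each ray from the origin meets the Jordan curve $f(\p\DD)$ exactly once, which gives (\ref{eq:star}).
\end{proof}

\begin{proof}[Proof of Claim 2]
Let $P$ vanish on $\gamma$.
Substitute $x=\zeta-iy$ and separate the even and odd powers of $y$, to get an identity of polynomials in $\zeta$ and $y$:
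\begin{equation}\label{eq:split}
 P(\zeta-iy,y)=A(\zeta,y^2)+yB(\zeta,y^2).
\end{equation}
Then $A(\zeta,G)^2=G\,B(\zeta,G)^2$ on $\gamma$, and so throughout the domain of $G$.
As $G$ is not a square, $B(\zeta,G)\equiv0$, and then $A(\zeta,G)\equiv0$.
Thus the two terms on the right of (\ref{eq:split}) vanish on $\gamma$ separately.
So does their difference, which is
$$P(\zeta+iy,-y)=P(x+2iy,-y).$$
Since $\gamma$ is invariant under $y\mapsto-y$, we conclude that
\begin{center}
\emph{if $P(x,y)$ vanishes on $\gamma$, then so does $P(x-2iy,y)$.}
\end{center}
By iteration, $P(x-2iky,y)=0$ for all $(x,y)\in\gamma$ and $k=0,1,2,\dots$.
When $y\ne0$, the one-variable polynomial $P(\cdot,y)$ thus has infinitely many roots and is zero.
This happens for infinitely many values of $y$, so $P=0$.
\end{proof}

{\bf The elliptic integral:}
By (\ref{eq:height}), the $c_k$ are Fourier sine coefficients:
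$c_k=\frac2\pi\int_0^\pi\sqrt{q(\cos t)}\,\sin kt\,dt$.
For $0<|z|<1$ we have $\sum_{k\ge1}z^k\sin kt=\frac{\sin t}{2(\sigma-\cos t)}$.
Summing and putting $s=\cos t$, we find
$$f(z)=\frac1\pi\int_{-1}^1\frac{\sqrt{q(s)}}{\sigma-s}\,ds
 =p(\sigma)+\frac{q(\sigma)}{\pi}\int_{-1}^1\frac{ds}{(\sigma-s)\sqrt{q(s)}},$$
where
$$p(\sigma)=\frac1\pi\int_{-1}^1\frac{q(s)-q(\sigma)}{\sigma-s}\,\frac{ds}{\sqrt{q(s)}}$$
is a quadratic polynomial in $\sigma$.
The substitution $s=1-2\sin^2\varphi$ now gives
\begin{equation}\label{eq:Pi}
 f(z)=p(\sigma)-\frac{2(1+\sigma)(1+\e\sigma)}{\pi\sqrt{1+\e}}\;
 \Pi\left(\frac{2}{1-\sigma},\sqrt{\frac{2\e}{1+\e}}\right),
\end{equation}
where
$$\Pi(\nu,\kappa)=\int_0^{\pi/2}\frac{d\varphi}{(1-\nu\sin^2\varphi)\sqrt{1-\kappa^2\sin^2\varphi}}$$
is Legendre's complete elliptic integral of the third kind.
On $|z|=1$, formula (\ref{eq:Pi}) is read as a limit from inside, which exists because $f$ is analytic in $|z|<2$.
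This establishes the last assertion of Theorem \ref{thm:main}.

\section{Concluding remarks}

{\bf 1.} The shear in the proof of Claim 2 is the product of two linear reflections of $\CC^2$.
Both change the sign of $y$; one fixes $x$, and the other fixes $x+iy$.
They are the algebraic counterparts of the two loops along which $f$ is continued in \cite{EL13}.
The transcendence of $f$, which is the main step there, is a corollary here: if $f$ were algebraic, then $f(z)$ and $f(1/z)$ would be algebraically dependent, and $\gamma$ would lie on an algebraic curve.

{\bf 2.} The hypothesis in Claim 2 that $G$ is not a square is also necessary, at least when $\gamma$ is analytic and non-singular.
If $G=H^2$, then $y=H$ on $\gamma$ for one choice of the sign of $H$, so the Schwarz function $\zeta-2iH$ is meromorphic in $D$.
Then $D$ is a planar quadrature domain \cite[Ch.~14]{Davis}, and hence algebraic \cite{AS76}.
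So, among symmetric profiles of this regularity for which $y^2$ extends meromorphically, the algebraic ones are exactly the planar quadrature domains, which are the profiles rotated in \cite{Karp92}.

{\bf 3.} A zero of odd order serves in Claim 2 as well as a pole.
For the four-dimensional Neumann ovaloid of L.~Karp and E.~Lundberg, a quadrature domain for two equal point masses, the formulas in \cite[Theorem 1 and Lemma 1]{KL17} show that $G$ has simple zeros in $D$.
Ovaloids with a non-singular profile are therefore not algebraic either.

{\bf 4.} Like the proof in \cite{EL13}, ours depends on the harmonicity of $yU$, which is special to $\RR^4$.
It does not address Conjecture \ref{conj} in other dimensions.

\end{document}
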